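\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Local minimality for eigenvalue sums]{The ball locally minimizes infinitely many sums of Dirichlet eigenvalues in dimension four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume-normalized sum of the first $n$ Dirichlet eigenvalues near the ball in $\mathbb R^d$. For every $d\ge4$ the ball is a strict local minimizer for infinitely many $n$ and a saddle point for infinitely many $n$. More precisely, let $n$ be the number of eigenvalues of the unit ball below $k^2$. Then the two cases occur on sets of frequencies $k$ with densities $\rho_d$ and $1-\rho_d$, where $0<\rho_d<1$. The range of dimensions for positive density is sharp, since $\rho_3=0$.
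\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ be the Dirichlet eigenvalues of a bounded open set $\Omega\subset\mathbb R^d$. Minimizing the sum of the first $n$ of them at fixed volume amounts to minimizing
\[
S_n(\Omega)=|\Omega|^{2/d}\sum_{i=1}^n\lambda_i(\Omega).
\]
We ask for which $n$ the unit ball $\B$ is a local minimizer of $S_n$.

The case $n=1$ is covered by the Faber--Krahn inequality, and Larson \cite{Larson} showed that minimizers among convex sets approach a ball as $n\to\infty$. For single eigenvalues, Wolf and Keller \cite{WK} proved local minimality of the disk for $\lambda_3$, and Dai and Zhao \cite{DZ} that of the ball for $\lambda_{d+1}$. On the other hand, Berger \cite{Berger} showed that the disk minimizes no $\lambda_n$ with $n\ge5$.

The closest work is that of Baur \cite{Baur}. He observed that $\B$ is critical for $S_n$ exactly when $\lambda_n(\B)<\lambda_{n+1}(\B)$, computed the second variation for $d=2,3$, and proved that the disk is a saddle point for infinitely many $n$. He conjectured that in both dimensions local minimizers and saddle points each occur infinitely often. A saddle point needs one unstable mode, whereas local minimality requires control of all modes at once. We know of no dimension for which an infinite family of local minimizers appears in the literature. Here we prove the assertion of the conjecture in all dimensions $d\ge4$.

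\subsection{Main results}
Let $d\ge3$ and $\alpha=d/2-1$. To degrees $l,l'\in\mathbb N_0$ we attach the orders $\nu=l+\alpha$ and $\nu'=l'+\alpha$. The eigenvalues of $\B$ are the squares of the zeros $j_{\nu,p}$ of $J_\nu$. Their multiplicity is the dimension $\mu_l$ of the space of spherical harmonics of degree $l$. Put
\[
f_\nu(z)=\frac{zJ_\nu'(z)}{J_\nu(z)},\qquad M^L_{ll'}=\mu_l\mu_{l'}\int_{-1}^1P_lP_{l'}P_L\,d\varsigma .
\]
Here $\varsigma$ is the probability measure proportional to $(1-t^2)^{\alpha-1/2}dt$, and $P_l$ are its orthogonal polynomials with $P_l(1)=1$.

For a function $h$ on $\mathbb S^{d-1}$ let $h_L$ be its component of degree $L$, and let $\Omega_h=\{r\theta:0\le r<1+h(\theta)\}$. Norms on the sphere use the uniform probability measure. We call $\B$ a \emph{strict local minimizer} of $S_n$ if, for some $c>0$,
\[
S_n(\Omega_h)\ge S_n(\B)+c\|h\|_{H^{1/2}}^2\qquad\text{whenever }h_0=h_1=0,\ \|h\|_{C^2}\le c .
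\]
The excluded modes correspond to dilations and translations. This property implies weak local minimality in the sense of \cite{Baur}. A \emph{saddle point} is a critical shape with a direction of negative second variation.

We first extend Baur's criterion to higher dimensions and to this stronger notion.

\begin{theorem}[Local optimality of the ball]\label{thm:crit}
Let $d\ge3$ and $n\in\mathbb N$.
\begin{enumerate}
\item If $\lambda_n(\B)=\lambda_{n+1}(\B)$, then $\B$ is not critical for $S_n$.
\item If $\lambda_n(\B)<\lambda_{n+1}(\B)$, then for smooth $h$ with $h_0=0$,
\[
S_n(\Omega_{\varepsilon h})=S_n(\B)+\varepsilon^2|\B|^{2/d}\sum_{L\ge1}D_L\|h_L\|^2+O(\varepsilon^3),
\]
where
\begin{equation}\label{eq:DL}
D_L=\sum_{j_{\nu,p}^2\le\lambda_n(\B)}j_{\nu,p}^2\Big((d+2)M^L_{ll}+\sum_{l'\ne l}M^L_{ll'}\big(d+2f_{\nu'}(j_{\nu,p})\big)\Big).
\end{equation}
The ball is a strict local minimizer if $D_L>0$ for all $L\ge2$, and a saddle point if some $D_L<0$. Moreover, $D_L>0$ for $L>2\lambda_n(\B)^{1/2}$.
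\end{enumerate}
\end{theorem}

For $d=3$, \eqref{eq:DL} is Baur's coefficient up to a positive constant factor.

Let $n(k)$ be the number of eigenvalues of $\B$ below $k^2$. As $k$ grows, $n(k)$ runs through all critical indices. The \emph{density} of a set $K$ of frequencies is $\lim_{T\to\infty}|K\cap[0,T]|/T$. Our main result is the following.

\begin{theorem}\label{thm:main}
For each $d\ge3$ there is a number $\rho_d$ with the following property. The set of $k$ for which $\B$ is a strict local minimizer of $S_{n(k)}$ has density $\rho_d$, and the set of $k$ for which it is a saddle point has density $1-\rho_d$. Furthermore,
\[
0<\rho_d<1\quad\text{for }d\ge4,\qquad \rho_3=0 .
\]
In particular, for $d\ge4$ the ball is a strict local minimizer of $S_n$ for infinitely many $n$, and for $d\ge3$ it is a saddle point for infinitely many $n$.
\end{theorem}

The density weights each critical index by the length of the gap that follows it. We do not decide whether there are infinitely many local minimizers for $d=2,3$, and we make no claim about global minimality.

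The proof shows that, for most $k$ and simultaneously for all $L$, the quantity $k^{-d-3/2}D_L$ is close to a positive term plus a sum $X_L(k)$ over periodic billiard orbits. For $d\ge4$ the sums $X_L$ converge as $L\to\infty$ through odd values, so that finitely many orbits can keep all of them positive. For $d=3$ the orbits with $L$ reflections carry too much weight in $X_L$ for this to happen.

Orbit expansions for the ball go back to Balian and Bloch \cite{BB}, and their behavior under deformations was studied semiclassically by Creagh \cite{Creagh}. We treat Bessel zeros as a lattice point problem, as in \cite{CdV}. The passage to a limit law on a torus follows the idea of Heath-Brown \cite{HB} and Bleher \cite{Bleher}.

\section{Second order perturbation expansions for the ball}

\subsection{Products of spherical harmonics}
Let $\Pi_l$ be the projection onto harmonics of degree $l$, and let $Y$ run through an orthonormal basis of its range. The addition and Funk--Hecke formulas give
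\begin{equation}\label{eq:FH}
\sum_Y\|\Pi_{l'}(hY)\|^2=\sum_LM^L_{ll'}\|h_L\|^2,\qquad \sum_{l'}M^L_{ll'}=\mu_l .
\end{equation}
Define a symmetric probability vector by
\[
w_{L,L-2i}=\binom Li\frac{(\alpha)_i(\alpha)_{L-i}}{(2\alpha)_L}\qquad(0\le i\le L),
\]
and $w_{L,j}=0$ for all other $j$. Let $\sigma=(l+l'+L)/2$. Dougall's linearization formula \cite[\S6.8]{AAR} states that
\begin{equation}\label{eq:Dougall}
M^L_{ll'}=\frac{\nu\nu'}{\alpha^2}\,\frac{(2\alpha)_\sigma\,(\alpha)_{\sigma-L}}{(\alpha+1)_\sigma\,(\sigma-L)!}\;w_{L,l'-l}
\end{equation}
if $\sigma-L\in\mathbb N_0$, and $M^L_{ll'}=0$ otherwise. The nonzero weights satisfy
\begin{equation}\label{eq:w}
w_{L,j}\asymp L^{-\alpha}(L-|j|+1)^{\alpha-1}.
\end{equation}
If $d\ge4$, then $(\alpha)_i/i!$ is log-concave in $i$. Hence
\begin{equation}\label{eq:mono}
w_{L,j}\lesssim 1/L,\qquad w_{L,j}\ge w_{L,j+2}\quad(j\ge0).
\end{equation}
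This is the property that fails for $d=3$.

\subsection{Perturbation expansions for eigenvalue sums}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Divide volume and surface measure by $|\mathbb S^{d-1}|$. The numbers $j_{\nu,p}$ are distinct by Siegel's theorem \cite[\S15.28]{Watson}. By Rellich's theorem, $\lambda=j_{\nu,p}^2$ splits into analytic branches $\lambda+\varepsilon\lambda'+\varepsilon^2\lambda''+\dots$ with eigenfunctions $u_0+\varepsilon u_1+\varepsilon^2u_2+\dots$. On the sphere $\partial_ru_0=\sqrt{2\lambda}\,Y$, and the $Y$ form an orthonormal basis of degree $l$. We have
\[
(\Delta+\lambda)u_1=-\lambda'u_0,\qquad(\Delta+\lambda)u_2=-\lambda'u_1-\lambda''u_0,
\]
with boundary values $u_1=-h\partial_ru_0$ and $u_2=-h\partial_ru_1+\frac{d-1}2h^2\partial_ru_0$.

Green's formula gives $\Pi_l(hY)=\kappa Y$ and $\lambda'=-2\lambda\kappa$. Thus $u_1+\kappa r\partial_ru_0$ solves the Helmholtz equation. On its component of degree $l'\ne l$ the normal derivative acts as the factor $f_{\nu'}(j_{\nu,p})-\alpha$. Now apply Green's formula to $u_2$, using $\int u_0\,r\partial_ru_0=-d/2$ and the boundary identity $\partial_r(r\partial_ru_0)=(2-d)\partial_ru_0$. The component of degree $l$ cancels, and
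\[
\frac{\lambda''}{2\lambda}=\Big(2-\frac d2\Big)\kappa^2+\sum_{l'\ne l}\big(f_{\nu'}(j_{\nu,p})-\alpha\big)\|\Pi_{l'}(hY)\|^2+\frac{d-1}2\|hY\|^2 .
\]
The numbers $\kappa$ of one cluster add up to zero. For $l\ge1$ and $h=h_2\neq0$ they do not all vanish, because $M^2_{ll}>0$. This proves (1). Summing over complete clusters with \eqref{eq:FH}, and multiplying by
\[
|\Omega_{\varepsilon h}|^{2/d}=|\B|^{2/d}\big(1+(d-1)\varepsilon^2\|h\|^2+O(\varepsilon^3)\big),
\]
gives \eqref{eq:DL}. If $L>2\lambda_n(\B)^{1/2}$, only terms with $\nu'>L-l>j_{\nu,p}$ occur. These are positive, since $f_{\nu'}>0$ on $(0,\nu']$. Also $D_L\gtrsim L$ as $L\to\infty$, since $f_{\nu'}(x)\sim\nu'$ for fixed $x$.

It remains to bound the remainder uniformly. We use two norms, as in \cite{DL,DZ}. Let $\tilde h$ be the harmonic extension of $h$ and pull the problem back by $x\mapsto(1+t\tilde h(x))x$. This adds to $-\Delta-\lambda:H^1_0\to H^{-1}$ a term $V_t(\lambda)$ that is holomorphic and small for complex $|t|\le c/\|\tilde h\|_{C^1}$. The first $n$ eigenfunctions of $\B$ have bounded gradients. So $V_t$ maps them to vectors of norm $O(|t|\|\tilde h\|_{H^1})$, and its matrix on their span is linear in $t$ up to $O(|t|^2\|\tilde h\|_{H^1}^2)$. The Schur complement on this span is therefore affine in $t$ up to the same error.

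By the argument principle applied to its determinant, $S_n(\Omega_{th})-S_n(\B)$ extends holomorphically to this disk and is $O(|t|^2\|\tilde h\|_{H^1}^2)$ there. Cauchy's estimates show that its quadratic term is continuous in $H^{1/2}$, so it is still given by \eqref{eq:DL}. They also bound the higher terms at $t=1$ by
\[
C\|\tilde h\|_{C^1}\|\tilde h\|_{H^1}^2\lesssim\|h\|_{C^2}\|h\|_{H^{1/2}}^2 .
\]
If $D_L>0$ for all $L\ge2$, then $D_L\ge cL$, and the quadratic term absorbs them.
\end{proof}

\section{Reduction to a lattice sum}\label{sec:red}

In this section and the next, $d\ge4$. Proposition \ref{prop:red} and Lemma \ref{lem:A} also hold for $d=3$ and bounded $L$, with the same proofs.

\subsection{High-frequency framework}
Let $T$ be large, $k\in[T,2T]$ and $n=n(k)$. We write $X\preceq Y$ if $X\le C_\varepsilon T^\varepsilon Y$ for every $\varepsilon>0$. The distance from $x$ to $\mathbb Z$ is $\ip x$, and $\psi(x)=\{x\}-\frac12$. Orders $\nu$ are positive elements of $\alpha+\mathbb Z$. Put
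\[
\Theta_y(x)=\frac1\pi\Big(\sqrt{x^2-y^2}-y\arccos\frac yx\Big)\quad(|y|\le x),\qquad\Theta_y(x)=0\quad(y\ge x).
\]
The phase bounds of Filonov, Levitin, Polterovich and Sher \cite{FLPS} give
\begin{equation}\label{eq:zeros}
0<\Theta_\nu(x)+\frac14-p<\frac{3x^2+2\nu^2}{24\pi(x^2-\nu^2)^{3/2}}\qquad\text{at }x=j_{\nu,p}.
\end{equation}
The right side is $O(1/\Theta_\nu(x))=O(1/p)$. So the counting function $N_\nu$ of the zeros is $\Theta_\nu+O(1)$, uniformly in $\nu$.

Let $\mathcal Z_\nu$ consist of the zeros $j_{\nu,p}$ and the points where $\Theta_\nu+\frac14\in\mathbb Z$. We discard all $k$ within $T^{-10}$ of some $\mathcal Z_\nu$, a set of measure $O(T^{-8})$. The symbol $\E$ denotes $T^{-1}\int dk$ over the rest of $[T,2T]$. Set
\begin{gather*}
\varphi_y=\arccos\frac yk,\qquad g_y=\Theta_y(k)+\frac14,\qquad b_\nu=(k^2-\nu^2)_+^{1/2},\\
\beta_\nu=\max\Big(\frac{b_\nu}k,T^{-1/5}\Big),\qquad\tau_\nu=\beta_\nu+\frac1{\dist(k,\mathcal Z_\nu)} .
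\end{gather*}
Then $\partial_yg_y=-\varphi_y/\pi$ and $\partial_y^2g_y=1/(\pi k\sin\varphi_y)$.

A unit interval $I$ contains $O(1)$ points of $\mathcal Z_\nu$, and $O(T^{2/5})$ such points lie within $CT^{3/5}$ of $\nu\asymp T$. Hence, for weights $a_\nu(k)\ge0$,
\begin{equation}\label{eq:tau}
\E\sum_\nu a_\nu\tau_\nu\preceq\sup_I\sum_\nu\sup_Ia_\nu,\qquad\E\sum_{|\nu-k|\le CT^{3/5}}\tau_\nu\preceq T^{2/5}.
\end{equation}

Define $\Psi(g,g')=\pi x\cot\pi x$ with $x=\psi(g)-\psi(g')$, and $\Psi=1$ if $x=0$. Since $1-|x|\ge\ip g+\ip{g'}\ge\ip{g-g'}$, we have
\begin{equation}\label{eq:Psi}
|\Psi|\lesssim(\ip g+\ip{g'})^{-1},\qquad|\nabla\Psi|\lesssim(\ip g+\ip{g'})^{-2}\qquad(g,g'\notin\mathbb Z).
\end{equation}
Let $A(\varphi)=(\cos\varphi)_+^{d-2}\sin\varphi$. For $0\le j\le T^{11/20}$ our lattice sum is
\begin{equation}\label{eq:F}
\F_j=k^{-1/2}\sum_{\varphi_\nu\ge T^{-1/5}}A(\varphi_\nu)\Psi(g_\nu,g_{\nu+j}).
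\end{equation}
Each summand is $O(\tau_\nu)$. We write $\Delta_\nu=g_\nu-g_{\nu+j}$.

\begin{lemma}\label{lem:L1}
For $1\le j\le T^{11/20}$, $T^{-1/5}\le\beta\le2$ and $\varepsilon>0$,
\[
\E\sum_{\beta\le\varphi_\nu\le2\beta}(\tau_\nu+\tau_{\nu+j})\min\Big(1,\frac\varepsilon{\ip{\Delta_\nu}}\Big)\preceq j+\varepsilon T\beta .
\]
\end{lemma}

\begin{proof}
The sequence $\Delta_\nu=O(j\beta)$ decreases in steps of size $\asymp j/(T\beta)$. On a unit interval of $k$ it moves by $O(j/(T\beta))$. So each of the $O(1+j\beta)$ nearby integers contributes $\preceq1+\varepsilon T\beta/j$ to the first bound in \eqref{eq:tau}.
\end{proof}

\subsection{Asymptotics of the second variation}
Put
\[
\hat D_L=\frac{\pi(d-2)!}{2}\,k^{-d-3/2}D_L,\qquad\omega_L=1+L^2T^{-1/2}.
\]
We call a family $\mathcal E_L(k)$ \emph{negligible} if $\E\sup_{1\le L\le2k}|\mathcal E_L|/\omega_L\lesssim T^{-c}$ for some $c>0$. A contribution to $D_L$ is called negligible if it is so after multiplication by $k^{-d-3/2}$. For example, terms $\preceq k^{d+1}(L+T^{2/5})$ are negligible.

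\begin{proposition}\label{prop:red}
There are functions $\Sigma_L(k)$ with $\Sigma_L\asymp L^2T^{-1/2}$ for odd $L$, and $\Sigma_L\asymp L^2T^{-1/2}+T^{1/2}/L$ for even $L$, such that
\[
\hat D_L-\Sigma_L-2\cdot\mathbf 1_{\{L\le T^{11/20}\}}\sum_{j\ge1}w_{L,j}\F_j
\]
is negligible.
\end{proposition}

\begin{proof}
\textbf{Step 1: a contour integral.} Near a zero $x$ of $J_\nu$ we have $f_\nu(z)=\frac x{z-x}+\frac12+O(z-x)$. Therefore $D_L=\sum_{l,l'}M^L_{ll'}P_{\nu\nu'}$, where $P_{\nu\nu'}$ is the sum of the residues of $z(f_\nu+\frac d2)(f_{\nu'}+\frac d2)$ in $(0,k)$. By symmetry we describe only pairs with $\nu\le\nu'$, and we may assume $\nu<k$. Since $f_\nu$ is even and real on the real axis,
\begin{equation}\label{eq:contour}
P_{\nu\nu'}=\frac{P_{\nu\nu}+P_{\nu'\nu'}}2-\frac1{2\pi}\re\int_0^{\pi/2}z^2(f_\nu-f_{\nu'})^2\,dt,\qquad z=ke^{it}.
\end{equation}
We have $P_{\nu\nu}=(d+2)\int_0^kx^2\,dN_\nu=\frac{d+2}{3\pi}b_\nu^3+O(k^2)$ and $\mu_l=\frac2{(d-2)!}\nu^{d-2}+O(\nu^{d-3})$. Moreover, $\nu^{d-2}((d+2)b_\nu^3-3k^2b_\nu)$ is the derivative of $\nu^{d-1}b_\nu^3$ and so has integral zero over $(0,k)$. Thus the first term of \eqref{eq:contour} contributes
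\begin{equation}\label{eq:diag}
\sum_l\mu_lP_{\nu\nu}=\frac{k^2}\pi\sum_l\mu_lb_\nu+O(k^{d+1}).
\end{equation}

\textbf{Step 2: the smooth part.} Write $f_\nu=s_\nu+e_\nu$, where $s_\nu=\sqrt{\nu^2-z^2}$ lies in the fourth quadrant. Then
\[
f_\nu=\nu+\int\frac{2z^2}{z^2-x^2}\,dN_\nu(x),\qquad s_\nu=\nu+\int\frac{2z^2}{z^2-x^2}\,d\Theta_\nu(x).
\]
In particular $\im f_\nu\le0$, and integration by parts gives $|e_\nu|\lesssim1/t$. For $k\beta_\nu t\le1$ we integrate by parts only where $|x-k|\ge1/\beta_\nu$. The remaining interval contains $O(1)$ zeros, and $\Theta_\nu'\lesssim\beta_\nu$ on it. This gives
\[
|e_\nu|\lesssim k\beta_\nu\log\frac2{k\beta_\nu t}+\frac k{\dist(k,\mathcal Z_\nu)+kt}.
\]
Consequently
\begin{equation}\label{eq:e}
\int_0^{\pi/2}|e_\nu|\,dt\preceq1,\qquad\int_0^{\pi/2}|e_\nu|^2\,dt\lesssim k\tau_\nu .
\end{equation}

Expand the square in \eqref{eq:contour}. As $|s_\nu-s_{\nu'}|\lesssim L\sqrt{k/(1+k-\nu)}$, the mixed terms contribute $\preceq Lk^{d+1}$ to $D_L$. For the term $(s_\nu-s_{\nu'})^2$ we move the contour onto the coordinate axes and obtain
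\[
\Gamma_{\nu\nu'}=\frac1\pi\int_\nu^{\min(k,\nu')}x\sqrt{(x^2-\nu^2)(\nu'^2-x^2)}\,dx,\qquad0\le\Gamma_{\nu\nu'}\lesssim k^2L^2 .
\]
If $k/4\le\nu\le k/2$ and $j=\nu'-\nu\in[9L/10,L]$, then $\Gamma_{\nu\nu'}\gtrsim k^2L^2$ and $M^L_{ll'}\gtrsim k^{d-2}w_{L,j}$. By \eqref{eq:w} these $j$ have total weight $\gtrsim1$. Hence
\begin{equation}\label{eq:surf}
\sum M^L_{ll'}\Gamma_{\nu\nu'}\asymp L^2k^{d+1}.
\end{equation}

If $L>T^{11/20}$, then \eqref{eq:diag} and the terms $(e_\nu-e_{\nu'})^2$ have a bound independent of $L$ with mean $\preceq T^{d+2}$. This is negligible, and we are done. Let therefore $L\le T^{11/20}$. By \eqref{eq:tau} and \eqref{eq:e}, the terms $(e_\nu-e_{\nu'})^2$ with $\varphi_\nu<T^{-1/5}$ are negligible. All other pairs satisfy $k-\nu'\asymp k-\nu\gtrsim T^{3/5}$.

\textbf{Step 3: the oscillating part.} Fix an order with $k-\nu\gtrsim T^{3/5}$, drop its index, and put $\varepsilon=k^2/b^3\lesssim T^{-2/5}$. Let $x_0=j_{\nu,p}$ be the zero nearest to $k$, and let $\tilde g=p+\Theta(k)-\Theta(x_0)$. By \eqref{eq:zeros}, $\tilde g=g+O(\varepsilon)$ and $\ip{\tilde g}\asymp\beta|k-x_0|$. Bessel's equation reads $zf'=s^2-f^2$. So $E=(f-s)/(f+s)$ satisfies
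\[
zE'=-2sE+\frac{z^2}{2s^2}(1-E^2),\qquad E(x_0)=1 .
\]
We integrate from $x_0$ to $k$ along the real axis, and then along the arc $t\le c\beta^2$. On this path $\im f\le0$ and $|s+ib|\le b/4$. Hence $E$ is bounded and the last term is $O(\varepsilon b)$. Solutions of the homogeneous equation have constant modulus on the segment and decay at least like $e^{-bt}$ on the arc, where $s=-ib+O(k^2t/b)$. With $E_0=e^{2\pi i\tilde g-2bt}$, variation of constants gives
\[
|E-E_0|\lesssim\varepsilon\min(1,\ip{\tilde g}+bt)\asymp\varepsilon|1-E_0|.
\]
Inserting this into $e_\nu=2sE/(1-E)$ yields
\[
\Big|\frac zk\,e_\nu-b\big(\cot(\pi\tilde g+ibt)+i\big)\Big|\lesssim\beta^{-2}+\varepsilon U_\nu,\qquad U_\nu=\frac{b\,e^{-cbt}}{\ip{\tilde g}+bt}.
\]
This also holds for $t\ge c\beta^2$, where both terms on the left are $O(1/t)$. The function $U_\nu$ obeys the bounds \eqref{eq:e}.

In the same formula for $\nu'$, replacing $b_{\nu'}$ by $b_\nu$ costs $O(Lk^{-1}\beta^{-2}U_{\nu'})$. For $0<\theta<\pi$ we have
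\[
\re\int_0^\infty\csc^2(\theta+iy)\,dy=1,\qquad\int_0^\infty\re\cot(\theta+iy)\,dy=\frac\pi2-\theta .
\]
We combine these with the identity $1+\cot a\cot a'=\cot(a-a')(\cot a'-\cot a)$, and bound the errors by \eqref{eq:e} and the Cauchy--Schwarz inequality. The result is
\[
\Big|\frac1{2\pi}\re\int_0^{\pi/2}z^2(e_\nu-e_{\nu'})^2dt+\frac{k^2b_\nu}\pi\big(\Psi(\tilde g_\nu,\tilde g_{\nu'})-1\big)\Big|\preceq k^2(\beta_\nu^{-3}+L\beta_\nu^{-2})(\tau_\nu+\tau_{\nu'}).
\]
In the present range $\sum\beta_\nu^{-3}\lesssim T^{6/5}$ and $\sum\beta_\nu^{-2}\preceq T$. So these errors are negligible by \eqref{eq:tau}.

\textbf{Step 4: conclusion.} The terms $-k^2b_\nu/\pi$ cancel \eqref{eq:diag} up to $O(k^{d+1}(L+T^{2/5}))$, since $b_\nu-b_{\nu'}\lesssim L/\beta_\nu$. By \eqref{eq:Dougall},
\[
M^L_{l,l+j}=\Big(\frac{2\nu^{d-2}}{(d-2)!}+O(Lk^{d-3})\Big)w_{L,j},
\]
and the error is negligible because $\beta_\nu|\Psi|\lesssim\tau_\nu$. Finally, \eqref{eq:Psi} gives
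\[
\beta_\nu|\Psi(\tilde g_\nu,\tilde g_{\nu'})-\Psi(g_\nu,g_{\nu'})|\lesssim(\tau_\nu+\tau_{\nu'})\min(1,\varepsilon/\ip{\Delta_\nu}).
\]
To see this, use the gradient bound if $\ip{g_\nu},\ip{g_{\nu'}}\ge C\varepsilon$. Otherwise use the bound on $\Psi$ together with $\tau_\nu+\tau_{\nu'}\gtrsim\beta_\nu/\varepsilon$. By Lemma \ref{lem:L1}, the sum over $\nu$ has mean $\preceq j+T^{2/5}$ for $j\ge1$. Since $w_{L,j}\lesssim1/L$, this is negligible on each dyadic range of $L$.

We take for $\Sigma_L$ the normalized sum \eqref{eq:surf} plus $w_{L,0}\F_0$. As $\F_0\asymp T^{1/2}$, the proposition follows.
\end{proof}

\section{Expansion in periodic orbits}

Define a $1$-periodic function by
\begin{equation}\label{eq:Z}
Z(v)=\int_0^\infty u^{-1/2}\,d_u\psi(v+u)=-\zeta\big(\tfrac12,1-\{v\}\big)=-\sqrt2\sum_{i\ge1}\frac{\cos(2\pi iv+\pi/4)}{\sqrt i},
\end{equation}
where $\zeta$ is the Hurwitz zeta function. It has mean zero, decreases strictly on $(0,1)$, and equals $-(1-v)^{-1/2}+O(1)$ there. Let $\ell(m,r)=r\sin(\pi m/r)$. For a reduced fraction $0<p/q<1/2$ put
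\[
v_{p/q}=\frac{k\,\ell(p,q)}\pi+\frac q4-p\alpha,\qquad Y_{p/q}=A\Big(\frac{\pi p}q\Big)\sqrt{\frac{2\pi}q\sin\frac{\pi p}q}\;Z(v_{p/q}),
\]
and put $Y_{p/q}=0$ for all other fractions. Note that $2\ell(p,q)$ is the length of the billiard orbit with $q$ reflections and winding number $p$. Set
\[
G_q=\sum_{(p,q)=1}Y_{p/q},\qquad W_{L,q}=2\sum_{j\ge1,\ q\mid j}w_{L,j},\qquad X_L=\sum_qW_{L,q}G_q,
\]
and let $X_L^Q$ be the part of $X_L$ with $q<Q$. For odd $L$ only odd $q$ occur.

\begin{proposition}\label{prop:orb}
For $d\ge4$ and every power of two $Q$,
\[
\limsup_{T\to\infty}\ \E\sup_{1\le L\le2k}\frac{|\hat D_L-\Sigma_L-X_L^Q|}{\omega_L}\lesssim Q^{-1/50}.
\]
\end{proposition}

We first evaluate $\F_j$ orbit by orbit. The resulting error is too large once $j\ge T^{1/4}$, so we then prove cancellation between different orbits.

\subsection{The contribution of one orbit}
Fix a smooth even $\chi\ge0$ supported in $[-\frac23,\frac23]$ with $\sum_{a\in\mathbb Z}\chi(x-a)=1$. Let $\F_{j,a}$ be the sum \eqref{eq:F} with the extra factor $\chi(\Delta_\nu-a)$. Only $0\le a\le(j+1)/2$ occur. For $j=1$ we do not split the sum, and we set $\F_{1,0}=\F_1$.

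\begin{lemma}\label{lem:A}
For $1\le j\le T^{11/20}$ and any set $\mathcal I$ of such indices $a$,
\[
\sum_{a\in\mathcal I}\E|\F_{j,a}-Y_{a/j}|\preceq T^{-1/10}+(1+|\mathcal I|)\,jT^{-1/2}.
\]
\end{lemma}

\begin{proof}
We have $\Delta_\nu=j\varphi_{y'}/\pi$ for some $y'\in[\nu,\nu+j]$, and $\varphi_{y'}\sim\varphi_\nu$. Consider first all $a$ with $0<\pi a/j\le4T^{-1/5}$. For these, $\sum\E|\F_{j,a}|\preceq T^{-1/10}$ by \eqref{eq:tau}, and $\sum\E|Y_{a/j}|\lesssim jT^{-1/2}$. For every other $a$ we show that $\E|\F_{j,a}-Y_{a/j}|\preceq jT^{-1/2}$.

Write $a/j=p/q$ in lowest terms, and put $H(y)=g_y+py/q$ and $x(y)=jH'(y)=a-j\varphi_y/\pi$. Then
\begin{equation}\label{eq:stieltjes}
\sqrt k\,\F_{j,a}=\sum_\nu\pi A(\varphi_\nu)\chi(x(y'))\cot(\pi x(y'))\int_\nu^{\nu+j}d_y\psi\Big(H(y)-\frac{p\nu}q\Big).
\end{equation}
We will replace the factor in front of the integral by $K(y)=\pi A(\varphi_y)\chi(x(y))\cot(\pi x(y))$. The sum over $\nu$ can then be carried out, since
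\[
\sum_{\nu\in\alpha+\mathbb Z,\ y-j<\nu\le y}d_y\psi\Big(H(y)-\frac{p\nu}q\Big)=\frac jq\,d\psi(qH(y)-p\alpha).
\]
This is the distribution relation of $\psi$. It holds for the total variations as well.

\textbf{Case $a\ge1$.} Put $\phi=\pi p/q$, $\beta=\sin\phi$, $y_0=k\cos\phi$ and $v=v_{p/q}$. Then $qH(y)-p\alpha=v+u$, where
\[
u=q(H(y)-H(y_0))\asymp\frac{q(y-y_0)^2}{k\beta},\qquad x(y)\asymp\frac{j(y-y_0)}{k\beta}.
\]
As $v$ is linear in $k$ with slope $\gtrsim1$, we have $\E\int F(u)\,|d\psi(v+u)|\lesssim\int F\,du$ for every fixed $F\ge0$. Let $u_*=qj^2/(T\beta)$.

If $|\nu-y_0|>2j$, the replacement changes the integrand by $O(k\beta^2(y-y_0)^{-2})=O(q\beta/u)$. These errors have total mean $\lesssim j\int_{cu_*}^{T^2}du/u\preceq j$. The terms with $|\nu-y_0|\le2j$ have mean $\preceq j$ before the replacement, by \eqref{eq:tau}. After it they have mean $\lesssim\beta\sqrt{T\beta/q}\int_0^{Cu_*}u^{-1/2}du\lesssim j$. So it remains to evaluate $\frac jq\int K(y)\,d\psi(v+u)$.

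In terms of $x$,
\[
u=\frac{\pi qk\beta}{2j^2}x^2U(x),\qquad U(x)=\frac2\beta\int_0^1t\sin\Big(\phi-\frac{\pi xt}j\Big)dt .
\]
Here $U(0)=1$, and $U\asymp1$ has bounded derivatives for $|x|\le\frac23$. Hence, on each side of $y_0$,
\[
K=\pm\frac{A(\phi)}j\sqrt{\frac{\pi qk\beta}{2u}}+K_\pm(u)\qquad(0<u<\infty),
\]
where $K_\pm$ has supremum and total variation $O(1)$. Integration by parts bounds the contribution of $K_\pm$ by $O(j)$. By \eqref{eq:Z}, the two main terms add up to $\sqrt k\,Y_{p/q}$.

\textbf{Case $a=0$.} Now $p=0$ and $q=1$, and we cut $K$ off at $\varphi_y=T^{-1/5}$. The terms within $j$ of the cutoff have mean $\preceq j$. Elsewhere the replacement costs $O(1/(k\varphi_y^2))$. On a dyadic range of $\varphi_y$ the variation of $\psi(g_y)$ is $O(k\varphi_y^3)$, so the total cost is $O(j)$. Finally, $K$ has supremum and variation $O(1/j)$, whence $j\int K\,d\psi(g_y)=O(1)$.
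\end{proof}

\subsection{Spacing of orbit lengths}
We use the second derivative test of Branton and Sargos \cite{BS}; see also \cite{HS}. If $|F''|\asymp\lambda$ on an interval of length at most $N$, then the integers $r$ in it satisfy
\begin{equation}\label{eq:BS}
\#\{r:\ip{F(r)}\le\delta\}\lesssim N\lambda^{1/3}+N\delta+(\delta/\lambda)^{1/2}+1 .
\end{equation}

Let $1\le R\le T^{11/20}$. Let $I\subset[T^{-1/5},\frac\pi2-T^{-1/5}]$ be an interval of length at most $\frac1{10}\dist(I,\{0,\frac\pi2\})$, on which $\sin\asymp\beta$ and $\cos\asymp\gamma$. Sort the lattice points $(m,r)$ with $R\le r<2R$ and $\pi m/r\in I$ into \emph{bins} according to the value of $\lfloor T\ell(m,r)\rfloor$.

\begin{lemma}\label{lem:count}
Each bin contains $O(R^{2/3})$ points. For $N$ larger than an absolute constant, the bins with at least $N$ points together contain
\[
\lesssim(R/N)^{8/3}+\beta^{-2}\big(T^{-1}R^3N^{-1}+T^{-1/2}R^{5/2}N^{-1/2}\big)
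\]
points.
\end{lemma}

\begin{proof}
The points of a bin have distinct $r$, because $\partial_m\ell\asymp\gamma$. These $r$ lie in an interval of length $O(R\gamma^2)$. If $\ell_0$ is a value of $\ell$ in the bin, then $m$ is within $O(1/(T\gamma))$ of $F(r)=\frac r\pi\arcsin(\ell_0/r)$, and $F''\asymp\beta^3/(\gamma^3R)$. So \eqref{eq:BS} gives the first claim.

In a bin with at least $N$ points, at least half of the points $\xi$ have a companion $\xi+(u,v)$ in the same bin with $1\le v\le V=CR\gamma^2/N$. We count these $\xi$ for fixed $(u,v)$.

Put $c=\pi u/v$ and $\phi=\pi m/r$. The derivative of $\ell$ in the direction $(u,v)$ is $vh(\phi)$, where $h(\phi)=\sin\phi+(c-\phi)\cos\phi$. By the mean value theorem, $|\tan\phi-\phi+c|\lesssim1/(T\gamma)$ somewhere on the segment. Hence $|u|\lesssim v/\gamma$. Also, the solution $\phi_0$ of $\tan\phi_0-\phi_0=-c$ lies within $O(\gamma/(T\beta^2))=o(\beta\gamma)$ of this angle. We may thus take $\beta=\sin\phi_0$ and $\gamma=\cos\phi_0$.

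Let $(\bar m,\bar r)$ be the midpoint of the segment, and write $\pi\bar m/\bar r=\phi_0+\beta w$ and $x=v/(\gamma\bar r)$. Then $x\lesssim\gamma/N$, and $w$ is small. With $H(w)=\gamma\beta^{-3}h(\phi_0+\beta w)$ we have
\[
\ell(\xi+(u,v))-\ell(\xi)=\frac{v\beta^3}\gamma\Phi(w,x),\qquad\Phi(w,x)=\int_{-1/2}^{1/2}H\Big(w-\frac{tx(1+\gamma w)}{1+t\gamma x}\Big)dt .
\]
Here $H(0)=0$ and $H'(w)=(1+\gamma w)(\cos\beta w+\gamma\beta^{-1}\sin\beta w)$. So $\Phi$ is analytic near the origin, uniformly for $\phi_0\in[0,\frac\pi2]$. It is even in $x$, and
\[
\Phi_w(0,0)=1,\qquad\Phi(0,x)=\gamma x^2/6+O(x^4).
\]
Its zero set is therefore a graph $w=W(x)$ with $W''=-\gamma/3+O(x^2)\asymp-\gamma$. Consequently $\bar m$ is within $O(R\gamma/(Tv\beta^2))$ of
\[
F(\bar r)=\frac{\bar r}\pi\Big(\phi_0+\beta W\Big(\frac v{\gamma\bar r}\Big)\Big),\qquad\text{and}\qquad|F''|\asymp\frac{\beta v^2}{\gamma R^3}.
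\]
The midpoints lie in a fixed translate of $\mathbb Z^2$. By \eqref{eq:BS} their number is
\[
\lesssim(v^2/\gamma)^{1/3}+\frac{R^2\gamma}{Tv\beta^2}+\frac{R^2\gamma}{T^{1/2}(v\beta)^{3/2}}.
\]
Summing over $|u|\lesssim v/\gamma$ and $v\le V$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:MV}
Let $J\ge1$ and $1\le R\le T^{11/20}$. For $J\le j<2J$ let $c_j(\xi)$ be supported on the points $\xi=(m,r)$ with $R\le r<2R$ and $\pi m/r\in[T^{-1/5},\frac\pi2-T^{-1/5}]$. Suppose that $C(\xi)=\sum_j|c_j(\xi)|$ satisfies
\[
C(\xi)\le R^{-1/2}\sin(\pi m/r),\qquad\sum_\xi C(\xi)\le JR^{1/2}.
\]
Then
\[
\E\max_{J'}\Big|\sum_{j\le J'}\sum_\xi c_j(\xi)e^{2ik\ell(\xi)}\Big|^2\lesssim(\log2JR)^5\big(J+(JR)^{5/8}+R^{13/14}\big).
\]
For $R\le J^{21/10}$ the last bracket is $O(J^{39/20})$.
\end{lemma}

\begin{proof}
The angles that occur are covered by $O(\log2R)$ intervals $I$ as above. Fix one, and let $N(\xi)$ be the size of the bin of $\xi$. Majorizing $\mathbf 1_{[T,2T]}$ by a Fej\'er kernel gives
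\[
\E\Big|\sum c(\xi)e^{2ik\ell(\xi)}\Big|^2\lesssim\sum N(\xi)|c(\xi)|^2
\]
for all coefficients $c$. Decompose $[J,J']$ into dyadic blocks, as in the Rademacher--Menshov inequality. This bounds the mean square of the maximum by $C(\log2J)^2\sum N(\xi)C(\xi)^2$.

The bins with at most $N_0=C+R^{5/8}J^{-3/8}$ points contribute at most $N_0J$ to this sum. By Lemma \ref{lem:count}, those with $N(\xi)\asymp N\ge N_0$ contribute
\[
\lesssim(R/N)^{5/3}+R^2/T+T^{-1/2}R^{11/6}\lesssim(JR)^{5/8}+R^{13/14}.
\]
Now sum over dyadic $N$ and over $I$.
\end{proof}

\subsection{Cancellation between orbits}
For a sequence $(x_j)$, let $\mathcal M_J(x)$ be the largest modulus of a sum $\sum_{J\le j\le J'}x_j$, with $J'<2J$, restricted to one parity class of $j$.

By partial summation, the tail beyond $N$ of the series \eqref{eq:Z} is $O(\min(\ip v^{-1/2},N^{-1/2}\ip v^{-1}))$. So, up to an error of mean $O(R^{-1/2}\log(2+R))$,
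\begin{equation}\label{eq:Ytrunc}
Y_{p/q}=\re\sum_{\substack{m/r=p/q\\ 1\le r\le R}}c(m,r)e^{2ik\ell(m,r)},\qquad|c(m,r)|\lesssim r^{-1/2}\sin\frac{\pi m}r .
\end{equation}

\begin{lemma}\label{lem:C}
For $Q\le T^{11/20}$ we have $Q^{-1}\E\,\mathcal M_Q(G)\lesssim Q^{-1/50}+T^{-1/50}\omega_Q$.
\end{lemma}

\begin{proof}
The angles $\pi p/q$ within $Q^{-1/3}$ of $0$ or $\frac\pi2$ contribute $O(Q^{-1/6})$ to $\E|G_q|$. For the others use \eqref{eq:Ytrunc} with $R=\min(Q^{21/10},T^{11/20})$. This costs $O(QR^{-1/2}\log(2+R))$ for each $q$, which is acceptable because $QT^{-1/4}\le\omega_Q$. On each dyadic range of $r$, Lemma \ref{lem:MV} applies with $J=Q$. In total it gives $O(Q^{49/50})$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $\mathcal E_j=\F_j-\sum_{q\mid j}G_q$ for $1\le j\le T^{11/20}$, and $\mathcal E_j=0$ for larger $j$. There is $c>0$ such that $J^{-1}\E\,\mathcal M_J(\mathcal E)\lesssim T^{-c}\omega_J$.
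\end{lemma}

\begin{proof}
We have $\mathcal E_j=\sum_a(\F_{j,a}-Y_{a/j})$. Let $\eta>0$ be a small constant. We write $B$ for powers $T^{C\eta}$ with varying absolute constants $C$. For $J\le T^{1/4-\eta}$ the claim follows from Lemma \ref{lem:A}, so let $J$ be larger.

Call $(j,a)$ \emph{generic} if $\gcd(j,a)\le T^\eta$ and $\pi a/j\in[T^{-\eta},\frac\pi2-T^{-\eta}]$. For each $j$ there are $\preceq jT^{-\eta}$ other values of $a$, and Lemma \ref{lem:A} disposes of them. From now on $(j,a)$ is generic.

\textbf{Truncation.} Put $R=T^{1+\eta}/J^2$. For small $\eta$ we have $R\le\min(J^{21/10},T^{11/20})$. Using \eqref{eq:Ytrunc} costs $\preceq T^{-\eta/2}\omega_J$ for each $j$.

In $\Psi=\pi\cot(\pi\Delta_\nu)(\psi(g_\nu)-\psi(g_{\nu+j}))$ we replace $\psi$ by its Fourier sum $\psi_R$ of degree at most $R$. This gives
\[
\Psi_R=-2\re\sum_{1\le r\le R}K_r(\Delta_\nu)e^{2\pi irg_\nu},\qquad K_r(x)=e^{-\pi irx}\frac{\sin\pi rx}{r\tan\pi x}.
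\]
From $|\psi-\psi_R|(x)\lesssim1/(R\ip x)$ and $|\psi_R'(x)|\lesssim\min(R,1/\ip x)$ we get
\[
\beta_\nu|\Psi-\Psi_R|\lesssim(\tau_\nu+\tau_{\nu+j})\min\big(1,1/(R\ip{\Delta_\nu})\big).
\]
By Lemma \ref{lem:L1}, the cost for each $j$ is $\preceq T^{-1/2}(J+T/R)\lesssim T^{-\eta}\omega_J$.

\textbf{Poisson summation.} Sum over $\nu$ by Poisson's formula and substitute $\nu=k\cos\phi$. Up to a constant of modulus $2$, the term of index $(m,r)$ is
\[
\sqrt k\int A(\phi)\sin\phi\;\chi(\Delta-a)K_r(\Delta)\,e^{2ikr(\sin\phi+(\phi_0-\phi)\cos\phi)}\,d\phi,\qquad\phi_0=\frac{\pi m}r .
\]
Here $\Delta=\frac j\pi(\phi+\frac jkU(\phi,\frac jk))$, and the derivatives of $U$ of order $i$ are $O_i(B^{i+1})$ on the support. Put $\kappa=J\sqrt{r/T}\le T^{\eta/2}$.

The function $K_r$ is a bounded trigonometric polynomial of degree $r$. So each derivative of the amplitude costs $Brj\le B\sqrt{rT}$. The phase has derivative $2kr(\phi-\phi_0)\sin\phi$. By repeated integration by parts we may insert a smooth cutoff, independent of $k$, to $|\phi-\phi_0|\le B(rT)^{-1/2}$. The total error is $O(T^{-10})$.

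On the remaining range the phase differs from $2k\ell(m,r)$ by a term that is linear in $k$ and $O(B)$. Furthermore,
\[
r(\Delta-a)=jm-ar+O(B\kappa),\qquad rk\,\partial_k\Delta=O(B\kappa).
\]
For $|x|\le\frac23$ we have $|K_r(x)|\lesssim\min(1,\ip{rx}/|rx|)$ and $|K_r'(x)|\lesssim r/(1+|rx|)$. Hence the truncated difference $\F_{j,a}-Y_{a/j}$ has the form $\re\sum_{r\le R}\sum_mc_{j,a}(m,r;k)e^{2ik\ell(m,r)}$, with
\begin{equation}\label{eq:coef}
|c_{j,a}|+T|\partial_kc_{j,a}|\le Br^{-1/2}\cdot\begin{cases}1,&jm=ar,\\ \kappa/|jm-ar|,&jm\ne ar.\end{cases}
\end{equation}
Only angles $\phi_0\in(0,\frac\pi2)$ at distance $\gtrsim T^{-\eta}$ from the endpoints occur.

\textbf{Summation.} For fixed $j$ and $r$, each multiple of $\gcd(j,r)$ equals $jm-ar$ for at most $\gcd(j,r)$ pairs $(m,a)$. Thus $\sum_{jm\ne ar}|jm-ar|^{-1}\preceq1$. If $r<J^{9/10}$, genericity excludes $jm=ar$. These $r$ therefore contribute at most $BJ^{19/10}T^{-1/2}\le BJ^{-1/10}\omega_J$ for each $j$.

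Now let $r\asymp R'$ with $J^{9/10}\le R'\le R$. Each $(j,a)$ has $O(R'T^\eta/J)$ solutions of $jm=ar$. So the sum of \eqref{eq:coef} over $j,a,m,r$ is at most $BJR'^{1/2}$.

For fixed $(m,r)$, at most $T^\eta$ generic pairs solve $jm=ar$. Each nonzero multiple of $\gcd(m,r)$ equals $jm-ar$ at most $1+J\gcd(m,r)/r$ times. So the sum of \eqref{eq:coef} over $j,a$ is at most $BR'^{-1/2}(1+J/R')$.

Write $c(k)=c(T)+\int_T^k\partial_kc$. After division by $B(1+J/R')$, Lemma \ref{lem:MV} applies to $c(T)$, and to $T\partial_kc(k')$ for each fixed $k'$. The resulting contribution to $\E\,\mathcal M_J$ is at most $BJ^{1/10+5/8}$ if $R'\le J$, and at most $BJ^{39/40}$ otherwise. Since $J\ge T^{1/4-\eta}$, the lemma follows for small $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orb}]
For $L>T^{11/20}$ the term $X_L^Q$ is negligible. For smaller $L$,
\[
2\sum_{j\ge1}w_{L,j}\F_j=X_L+2\sum_{j\ge1}w_{L,j}\mathcal E_j .
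\]
By \eqref{eq:mono}, $W_{L,q}\lesssim1/q$, and $W_{L,q}$ is nonincreasing on each parity class of $q$. Partial summation on dyadic blocks gives
\[
\frac1{\omega_L}\Big|2\sum_{j\ge1}w_{L,j}\F_j-X_L^Q\Big|\lesssim\sum_J\frac{\mathcal M_J(\mathcal E)}{J\omega_J}+\sum_{J\ge Q}\frac{\mathcal M_J(G)}{J\omega_J},
\]
where $J\le T^{11/20}$ runs over powers of two. Now apply Lemmas \ref{lem:C} and \ref{lem:B} and Proposition \ref{prop:red}.
\end{proof}

\section{Infinite families of local minimizers and saddle points}

\subsection{The limit law}
In this subsection $q\ge3$ and $L\ge3$ are odd. By the Kronecker--Weyl theorem, the phases $v_{p/q}\bmod1$ have a joint limit law $\mathbf P$ as $T\to\infty$. It is a translate of Haar measure on the closure of a line in the product torus, and we write $\mathbf E$ for its expectation. Each phase is uniform. Families of phases are independent if the $\mathbb Q$-spans of their numbers $\sin(\pi p/q)$ are linearly independent. Let $\mathcal A_q$ be the $\sigma$-algebra generated by the phases with denominators below $q$.

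Put $s=7/4$, so that $Z\in L^s(0,1)$. We use the inequality
\begin{equation}\label{eq:vBE}
\mathbf E\Big|\sum\xi_i\Big|^s\lesssim\sum\mathbf E|\xi_i|^s .
\end{equation}
It holds for martingale differences \cite{vBE} and for pairwise independent centered variables \cite{CBS}.

\begin{lemma}\label{lem:indep}
The phases are pairwise independent. Conditionally on $\mathcal A_q$, each $v_{p/q}$ is uniform, and it is independent of $v_{p'/q}$ for all but $O_\varepsilon(q^\varepsilon)$ values $p'\ne p$. There are no exceptions if $q$ is prime. Moreover,
\begin{equation}\label{eq:mart}
\mathbf E[G_q\mid\mathcal A_q]=0,\qquad\mathbf E[|G_q|^s\mid\mathcal A_q]\lesssim q^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Up to sign, $2i\sin(\pi p/q)=\zeta_q^b-\zeta_q^{-b}$, where $\zeta_q=e^{2\pi i/q}$ and $2b\equiv p\bmod q$. Let $\chi$ be an odd primitive Dirichlet character modulo $q$. Consider the $\mathbb Q$-linear map $\sum_\sigma\bar\chi(\sigma)\sigma$, summed over the Galois group of $\mathbb Q(\zeta_{q!})$. It annihilates $\mathbb Q(\zeta_{q'})$ for $q'<q$. Since the Gauss sum of $\bar\chi$ is nonzero, it sends $\zeta_q^b-\zeta_q^{-b}$ to a fixed nonzero multiple of $\chi(b)$.

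So $\sin(\pi p/q)$ is nonzero modulo the span of the earlier sines. If two such numbers are proportional modulo that span, then $\chi(b/b')$ is the same for all odd primitive $\chi$. The number of these characters is $n_q=\frac12(\phi^*(q)-\mu(q))$, where $\phi^*$ counts primitive characters and $\mu$ is the M\"obius function. Thus $n_q\ge1$ and $n_q\gtrsim_\varepsilon q^{1-\varepsilon}$. By orthogonality, at most $(q-1)/n_q$ ratios $b/b'$ are possible. For prime $q$ these are only $\pm1$, which means $p=p'$.

Hence $G_q$ splits into $O(q^\varepsilon)$ sums of conditionally pairwise independent centered terms, each of $L^s$-norm $O(q^{-1/2})$. Now \eqref{eq:vBE} gives \eqref{eq:mart}.

Finally, two sines with the same $q$ are conjugate up to sign. Comparing norms shows that a rational ratio must be $\pm1$, so $p=p'$. This proves unconditional pairwise independence.
\end{proof}

\begin{proposition}\label{prop:high}
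Let $d\ge4$ and $\mathcal X=\inf_LX_L$. Then $\mathbf E\sup_L|X_L-X_L^Q|\to0$ as $Q\to\infty$, and
\[
\mathbf P(\mathcal X>0)>0,\qquad\mathbf P(\mathcal X<0)>0,\qquad\mathbf P(\mathcal X=0)=0 .
\]
\end{proposition}

\begin{proof}
Doob's inequality, \eqref{eq:vBE} and \eqref{eq:mart} give $\mathbf E[\mathcal M_J(G)\mid\mathcal A_Q]\lesssim J^{5/7}$ for $J\ge Q$. By partial summation,
\begin{equation}\label{eq:tail}
\mathbf E\big[\sup_L|X_L-X_L^Q|\;\big|\;\mathcal A_Q\big]\lesssim Q^{-2/7}.
\end{equation}
By \eqref{eq:mono}, $W_{L,q}\to1/q$ as $L\to\infty$. Hence $X_L\to X_\infty=\sum G_q/q$ almost surely, and $w=\inf_LW_{L,3}>0$.

The variable $X_3=W_{3,3}G_3$ is centered and not constant. So $\mathbf P(\mathcal X<0)>0$, and $\mathbf P(G_3>c)>0$ for some $c>0$. By \eqref{eq:mart}, $\mathbf P(G_q\ge0\mid\mathcal A_q)>0$ almost surely. Therefore the event
\[
\{G_3>c,\ G_q\ge0\text{ for }3<q<Q\}\in\mathcal A_Q
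\]
has positive probability. On it, $X_L^Q\ge wc$ for all $L$. For large $Q$, \eqref{eq:tail} now yields $\mathbf P(\mathcal X>0)>0$.

If $\mathcal X=0$, then some $X_L$ or $X_\infty$ vanishes. Each $X_L$ is piecewise strictly decreasing along the flow in $k$, and this flow preserves $\mathbf P$. So $X_L$ has no atoms, by Fubini's theorem. It remains to treat $X_\infty$.

Let $\mathbb K$ be the field generated by the roots of unity whose order is odd and not divisible by $9$. The lines $e^{2\pi ic}\mathbb K$, with $c\in\mathbb Z[\frac13]/\frac13\mathbb Z$, are linearly independent, and each root $\zeta_q^b$ lies in one of them. Group the terms $Y_{p/q}/q$ according to $\pm c$. This writes $X_\infty$ as a sum of independent variables $X^{[c]}$. The regrouping is allowed, since the series converges unconditionally in $L^s$ by \eqref{eq:vBE}.

Take $c=3^{-a}$ with $a$ large. The group contains only denominators $q=3^aq'$, with at most $3q'$ terms for each. Thus $\|X^{[c]}\|_s\lesssim3^{-3a/2}$ by \eqref{eq:vBE}. It also contains the term belonging to the root $e^{2\pi i(c+1/3)}$, which has $q=3^a$ and angle $\pi p/q$ close to $\pi/3$. Conditioning on this phase gives $\|X^{[c]}\|_1\gtrsim3^{-3a/2}$.

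As $X^{[c]}$ is centered, it follows that $\|X^{[c]}-t\|_s\lesssim\|X^{[c]}-t\|_1$ for all real $t$. By H\"older's inequality, $\sup_t\mathbf P(X^{[c]}=t)$ stays bounded away from $1$ as $a\to\infty$. L\'evy's theorem \cite{Levy} states that a convergent sum of independent variables $\xi_i$ has no atoms if $\prod_i\sup_t\mathbf P(\xi_i=t)=0$. Hence $X_\infty$ has no atoms.
\end{proof}

\begin{proposition}\label{prop:three}
If $d=3$, then almost surely $X_L<0$ for some $L$.
\end{proposition}

\begin{proof}
Let $L$ be prime, and write $X_L=X_L^L+W_{L,L}G_L$. By \eqref{eq:w}, $W_{L,L}\asymp L^{-1/2}$ and $W_{L,q}\lesssim1/q+L^{-1/2}$. The divisor bound gives $\sum_qW_{L,q}\lesssim_\varepsilon L^\varepsilon$. Splitting at $q=\sqrt L$, we obtain
\[
\mathbf E|X_L^L|^s\lesssim\sum_qW_{L,q}^s\,q^{1/4}\lesssim1 .
\]
Fix $t>1$. By Markov's inequality and Fatou's lemma, the sum of $1/L$ over the primes with $X_L^L\le t$ diverges with probability at least $1-C/t$.

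Since $Z$ is bounded above, $W_{L,L}G_L<-t$ as soon as $1-\{v_{p/L}\}\le c_tL^{-2}$ for one $p\in[L/6,L/3]$. By Lemma \ref{lem:indep} and Bonferroni's inequality, this has conditional probability $\gtrsim_t1/L$ given $\mathcal A_L$. By the conditional Borel--Cantelli lemma, some $X_L$ is negative with probability at least $1-C/t$. Let $t\to\infty$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to compute limiting proportions in $[T,2T]$. Finitely many $G_q$ converge jointly in law, because they are $\mathbf P$-almost everywhere continuous functions of the phases.

Let $d\ge4$ and put $\rho_d=\mathbf P(\mathcal X>0)$. Fix a small $\varepsilon>0$. By Proposition \ref{prop:orb}, outside a proportion $O(Q^{-1/50}/\varepsilon)+o(1)$ of frequencies we have
\[
|\hat D_L-\Sigma_L-X_L^Q|\le\varepsilon(1+L^2T^{-1/2})\qquad\text{for all }L\le2k .
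\]
For even $L$ we have $\Sigma_L\gtrsim L^2T^{-1/2}+T^{1/6}$, while $\sum_{q<Q}|G_q|$ has bounded mean. So all these $D_L$ are positive, outside a further proportion $o(1)$. For odd $L$ we have $\Sigma_L\ge\varepsilon L^2T^{-1/2}$, so $D_L>0$ whenever $X_L^Q>\varepsilon$. Theorem \ref{thm:crit} covers $L>2k$. The ball is thus a strict local minimizer whenever $\inf X_L^Q>\varepsilon$, the infimum being over odd $L\ge3$. This infimum is a continuous function of $(G_q)_{q<Q}$.

Let $T\to\infty$, then $Q\to\infty$, then $\varepsilon\to0$. By Proposition \ref{prop:high}, the local minimizers have lower density at least $\rho_d$.

For fixed odd $L$ and any $d\ge3$, Proposition \ref{prop:red} and Lemma \ref{lem:A} give $\E|\hat D_L-X_L|\to0$. So the saddle points have lower density at least $\mathbf P(\min_{L\le L_0}X_L<0)$ for every $L_0$. As $L_0\to\infty$, this tends to $1-\rho_d$ for $d\ge4$ by Proposition \ref{prop:high}, and to $1$ for $d=3$ by Proposition \ref{prop:three}. The two sets of frequencies are disjoint, so both densities exist and have the stated values. Proposition \ref{prop:high} gives $0<\rho_d<1$ for $d\ge4$.

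Finally, each $n$ equals $n(k)$ only on a bounded interval of $k$. A set of positive density therefore yields infinitely many indices.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAR} G.~E. Andrews, R. Askey and R. Roy, \emph{Special Functions}, Cambridge University Press, 1999.
\bibitem{vBE} B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, Ann. Math. Statist. 36 (1965), 299--303.
\bibitem{BB} R. Balian and C. Bloch, Distribution of eigenfrequencies for the wave equation in a finite domain III, Ann. Physics 69 (1972), 76--160.
\bibitem{Baur} M. Baur, Sums of Dirichlet eigenvalues in proximity of the disk and the ball, arXiv:2610.13256.
\bibitem{Berger} A. Berger, The eigenvalues of the Laplacian with Dirichlet boundary condition in $\mathbb R^2$ are almost never minimized by disks, Ann. Global Anal. Geom. 47 (2015), 285--304.
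\bibitem{Bleher} P. Bleher, On the distribution of the number of lattice points inside a family of convex ovals, Duke Math. J. 67 (1992), 461--481.
\bibitem{BS} M. Branton and P. Sargos, Points entiers au voisinage d'une courbe plane \`a tr\`es faible courbure, Bull. Sci. Math. 118 (1994), 15--28.
\bibitem{CBS} P. Chen, P. Bai and S.~H. Sung, The von Bahr--Esseen moment inequality for pairwise independent random variables and applications, J. Math. Anal. Appl. 419 (2014), 1290--1302.
\bibitem{CdV} Y. Colin de Verdi\`ere, On the remainder in the Weyl formula for the Euclidean disk, arXiv:1104.2233.
\bibitem{Creagh} S.~C. Creagh, Trace formula for broken symmetry, Ann. Physics 248 (1996), 60--94.
\bibitem{DZ} G. Dai and L. Zhao, Local minimizers of higher Dirichlet eigenvalues, arXiv:2611.38627.
\bibitem{DL} M. Dambrine and J. Lamboley, Stability in shape optimization with second variation, J. Differential Equations 267 (2019), 3009--3045.
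\bibitem{FLPS} N. Filonov, M. Levitin, I. Polterovich and D.~A. Sher, Uniform enclosures for the phase and zeros of Bessel functions and their derivatives, SIAM J. Math. Anal. 56 (2024); arXiv:2402.06956.
\bibitem{HB} D.~R. Heath-Brown, The distribution and moments of the error term in the Dirichlet divisor problem, Acta Arith. 60 (1992), 389--415.
\bibitem{HS} M.~N. Huxley and P. Sargos, Points entiers au voisinage d'une courbe plane de classe $C^n$, Acta Arith. 69 (1995), 359--366.
\bibitem{Larson} S. Larson, Asymptotic shape optimization for Riesz means of the Dirichlet Laplacian over convex domains, J. Spectr. Theory 9 (2019), 857--895.
\bibitem{Levy} P. L\'evy, Sur les s\'eries dont les termes sont des variables \'eventuelles ind\'ependantes, Studia Math. 3 (1931), 119--155.
\bibitem{Watson} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
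\bibitem{WK} S.~A. Wolf and J.~B. Keller, Range of the first two eigenvalues of the Laplacian, Proc. Roy. Soc. London Ser. A 447 (1994), 397--412.
\end{thebibliography}

\end{document}
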